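\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\str{{\rm str}}
\def\vir{{\rm vir}}
\def\w{\overline{w}}
\def\e{{\bf e}}
\def\cP{{\mathcal P}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}

\begin{document}

\title[Mirror symmetry beyond quasi-smoothness]{Mirror symmetry for Calabi-Yau hypersurfaces in weighted projective spaces beyond quasi-smoothness}
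\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_w$ be a general Calabi-Yau hypersurface in a $d$-dimensional weighted projective space $\P(\w)$, and let $X_{\w}^*$ be the mirror candidate of Batyrev and Schaller. The stringy Euler and Hodge numbers of $X_w$ and $X_{\w}^*$ are known to be mirror dual if $X_w$ is quasi-smooth. We prove that quasi-smoothness is necessary for this duality if and only if $d \leq 4$. For hypersurfaces with isolated semi-quasi-homogeneous critical points, we compute the exact difference between the two sides of the mirror identity for stringy $E$-functions. This extends the duality of Hodge numbers to a class which contains hypersurfaces that are not quasi-smooth for every $d \geq 5$, such as the fourfold of degree $930$ in $\P(2,5,32,116,310,465)$. For $d=4$, with no assumption on the singularities, we show that $\chi_\str(X_w)+\chi_\str(X_{\w}^*) \geq 2$ unless $X_w$ is quasi-smooth. This bound is sharp.
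\end{abstract}

\maketitle

\section{Introduction}

Two Calabi-Yau varieties $X$ and $X^*$ of dimension $d-1$ pass the topological mirror test if their stringy $E$-functions \cite{Bat98} satisfy
\[ E_\str(X;u,v) = (-u)^{d-1} E_\str(X^*;u^{-1},v). \]
In this case both functions are polynomials, and one has $h^{i,j}_\str(X) = h^{d-1-i,j}_\str(X^*)$ and $\chi_\str(X) = (-1)^{d-1}\chi_\str(X^*)$. Batyrev and Schaller \cite{BS20} proposed a mirror for each quasi-smooth Calabi-Yau hypersurface in a weighted projective space. Both varieties in their construction still exist without quasi-smoothness. We ask whether they can then pass the test.

\begin{dfn}
Let $\w=(w_0,\ldots,w_d)$ be a well-formed weight vector. We set $I:=\{0,\ldots,d\}$, $w:=\sum_i w_i$ and $q_i:=w_i/w$. We denote by $W\in\C[z_0,\ldots,z_d]$ a general polynomial of weighted degree $w$ and by $X_w\subset\P(\w)$ its zero locus. A point of $X_w$ at which $dW$ vanishes is called {\em critical}. If there is no critical point, then $X_w$ is {\em quasi-smooth} and $\w$ is {\em transverse}. The vector $\w$ has the {\em IP-property} if the Newton polytope of $W$ is $d$-dimensional and has ${\bf 1}=(1,\ldots,1)$ as an interior point.
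\end{dfn}

Transverse weight vectors have the IP-property, and the two notions agree for $d\leq 3$ \cite{Ska96}. From now on, $\w$ has the IP-property. Then $X_w$ is a Calabi-Yau variety with canonical singularities \cite[Theorem 1]{ACG16}. Let $v_0,\ldots,v_d$ be the images of the standard basis in $\Z^{d+1}/\Z\w$. A non-degenerate toric hypersurface with Newton polytope $\conv(v_0,\ldots,v_d)$ has a Calabi-Yau compactification $X_{\w}^*$ \cite{BS20}.

Throughout the paper we write
\[ t:=uv,\qquad s:=v/u,\qquad [k]:=\frac{t^k-1}{t-1}\ \ (k\in\Z),\qquad \e(x):=e^{2\pi i x}. \]
For a vector $\theta$, we let $\e(\theta)$ be the diagonal matrix with entries $\e(\theta_j)$, and we put $|\theta|:=\sum_j\theta_j$. If all $\theta_j\in[0,1)$, then $\age(\e(\theta)):=|\theta|$. An element $g\in\C^*$ acts on $\C^{d+1}$ with eigenvalues $g^{w_i}$. Its fixed subspace defines $\P^g\subseteq\P(\w)$ of dimension $k_g\geq -1$, and we set $X^g:=X_w\cap\P^g$.

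The main theorem of \cite{BS20} is the case $u=v=1$ of the following statement. The general case is due to Batyrev.

\begin{theo}[{\cite[Theorem 1.6]{BS20}, \cite[Theorem 1.2]{Bat20}}]\label{known}
For $g^w=1$, let $Q_g(s)$ be the sum of the terms with integral exponent in the expansion of $\prod_{g^{w_i}=1}(s^{q_i}-s)/(1-s^{q_i})$. Then
\[ (-u)^{d-1}E_\str(X_{\w}^*;u^{-1},v)=\frac1t\sum_{g^w=1}t^{\age(g)}(-u)^{k_g+1}Q_g(s). \]
If $\w$ is transverse, then this function equals $E_\str(X_w;u,v)$.
\end{theo}

The right side is a form of Vafa's formula \cite{Vaf89}. We call
\[ \delta(\w):=E_\str(X_w;u,v)-(-u)^{d-1}E_\str(X_{\w}^*;u^{-1},v) \]
the {\em mirror defect} of $\w$. It is non-zero in two examples of Skarke presented in \cite{BS20}, and the authors of that paper do not expect their construction to work without quasi-smoothness. Related failures of the mirror test appear in \cite[Section 5]{Bat17}. The duality theorems in \cite{BB96,CR11,Bor13} start from reflexive polytopes or from potentials with an isolated critical point. The duality in \cite{HL24} concerns twisted cohomology of Landau-Ginzburg models rather than stringy invariants of singular hypersurfaces.

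Our main result determines the dimensions in which the hypothesis of transversality in Theorem \ref{known} is necessary:

\begin{theo}\label{main}
{\rm (i)} If $d\leq 4$, then
\[ \w \text{ is transverse}\iff\delta(\w)=0\iff\chi_\str(X_{\w}^*)=(-1)^{d-1}\chi_\str(X_w). \]

{\rm (ii)} For every $d\geq5$ there is a non-transverse weight vector $\w$ with IP-property such that $\delta(\w)=0$. For $d=5$ one can take $\w=(2,5,32,116,310,465)$.
\end{theo}

Both parts come from exact formulas. To state the first one, we look at the local structure of a critical point $p$. Its stabilizer $G=G_p\subset\C^*$ acts on a slice $(\C^d,0)$ to the $\C^*$-orbit, and on this slice $g^*W=g^wW=\det(g)W$.

\begin{dfn}\label{balanced}
The point $p$ is {\em semi-quasi-homogeneous} if there are analytic coordinates on the slice in which $G$ is diagonal, and weights $\alpha\in\Q_{>0}^d$, such that
\[ W=f+(\text{terms of $\alpha$-degree}>1), \]
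where $f$ has $\alpha$-degree $1$ and an isolated critical point at $0$. We call $p$ {\em balanced} if moreover, for some integer $r\geq1$,
\[ f=x_1x_1'+\cdots+x_mx_m'+\varphi(\xi)+y^{r+1} \]
and the following conditions hold:
\begin{itemize}
\item the weights $\beta$ of the variables $\xi$ satisfy $m+|\beta|=r$;
\item every $g\in G$ multiplies $y$ by $\det(g)$;
\item some $\zeta\in G$ acts on $y$ by $\e(1/r)$ and on $\xi$ by $\e(\beta/r)$.
\end{itemize}
\end{dfn}

In Definition \ref{local} we attach to a semi-quasi-homogeneous point two explicit rational functions $A_p$ and $B_p$, built from Jacobian rings. We also define there a polynomial $D$ which records the cohomology of the loci $X^g$ just above the middle degree.

\begin{theo}\label{formula}
Assume that $X_w$ has finitely many critical points and that all of them are semi-quasi-homogeneous. Then
\begin{equation}\label{defect}
\delta(\w)=\sum_{p\ {\rm critical}}(A_p-B_p)+\frac{(1-u)(1-v)}{uv}\,D.
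\end{equation}
If all critical points are balanced, then $\delta(\w)=0$, and so
\[ h^{i,j}_\str(X_w)=h^{d-1-i,j}_\str(X_{\w}^*)\quad\text{for all } i,j. \]
\end{theo}

The second formula applies to all threefolds, including those with non-isolated critical points. For a singular point $p$ of a threefold, $\mu_p$ denotes the Milnor number and $\chi_p$ the contribution of $p$ to the stringy Euler number.

\begin{theo}\label{three}
Let $d=4$. The toric hypersurface $\{\sum_i{\bf x}^{v_i}=0\}$ has a Calabi-Yau compactification $Y$ with isolated compound Du Val singularities such that
\[ \chi_\str(X_w)+\chi_\str(X_{\w}^*)=\sum_{p\in\Sing Y}(\mu_p+\chi_p-1). \]
Each summand is at least $2$, with equality exactly for nodes, and $Y$ is smooth if and only if $\w$ is transverse. In particular, every non-transverse $\w$ satisfies
\[ \chi_\str(X_w)+\chi_\str(X_{\w}^*)\geq2. \]
Equality holds for $\w=(1,1,6,14,21)$.
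\end{theo}

\begin{rem}
For $d\geq5$ we do not classify all weight vectors with $\delta(\w)=0$. Formula \eqref{defect} decides this only under the hypothesis of Theorem \ref{formula}. In large dimension the test for Euler numbers is strictly weaker than the test for $E$-functions (Example \ref{euleronly}).
\end{rem}

\begin{rem}
In a smooth ambient variety, the difference between the virtual and the actual $\chi_y$-genus of a hypersurface with isolated singularities is given by Steenbrink spectra \cite{CMSS10}. The function $B_p$ is an orbifold version of this difference. It may have poles because $G$ need not preserve the equation. Local stringy $E$-functions of non-degenerate and Brieskorn singularities without group action were computed in \cite{SV09}. Our examples are non-transverse because of a gap in a numerical semigroup, as is the weight system of Ivlev discussed in \cite{HM21}.
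\end{rem}

\section{Stringy $E$-functions and virtual genera}

The $E$-polynomial and the Euler number of a Deligne-Mumford stack will mean those of its coarse space. We use the McKay correspondence in the following form.

\begin{theo}[{\cite{Bat99,Yas06}}]\label{mckay}
Let $X$ be log terminal, and let $\rho:{\mathcal Y}\to X$ be a proper birational morphism from a smooth Deligne-Mumford stack with abelian stabilizers. Assume that $K_{\mathcal Y}=\rho^*K_X+\sum_i(a_i-1)E_i$, where $\sum_iE_i$ has simple normal crossings and open strata $E_J^\circ$. Then
\begin{equation}\label{mk}
E_\str(X)=\sum_Z\sum_JE(Z\cap E_J^\circ)\,t^{\age(Z)}\prod_{i\in J}\frac{t^{(a_i-1)\theta_i}(t-1)}{t^{a_i}-1}.
\end{equation}
Here $Z$ runs over the components of the inertia stack, $\age(Z)$ is taken on the tangent space of $\mathcal Y$, and $\e(\theta_i)$, $0\leq\theta_i<1$, is the eigenvalue on the normal line of $E_i$.

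For a Kawamata log terminal pair on a Deligne-Mumford stack, the part of this sum lying over a given point is independent of $\mathcal Y$. The boundary divisor need not be effective.
\end{theo}

Let $\cL$ be a line bundle on a smooth proper Deligne-Mumford stack $\cP$ with projective coarse space. We define the power series
\[ \chi^\vir(\cP,\cL):=\chi\Big(\cP,\ \frac{1-\cL^{-1}}{1-v\cL^{-1}}\sum_i(-v)^i\Omega^i_\cP\Big)\in\Z[[v]]. \]
If a section of $\cL$ vanishes transversally along $Z$, then the conormal sequence gives $\chi^\vir(\cP,\cL)=E(Z;1,v)$.

Now let $G$ be a finite abelian group, and let $\eta_0,\ldots,\eta_k,\psi$ be characters of $\Gamma=G\times\C^*$ of positive degree on $\C^*$. The $\eta_i$ define a stack $\cP=[(\C^{k+1}\setminus0)/\Gamma]$. We denote by $Q(s)$ the series whose $j$-th coefficient is the multiplicity of $\psi^j$ in
\[ \prod_{i=0}^k\frac{\eta_i-\psi}{1-\eta_i}. \]
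For the stack underlying $\P^g$ and the line bundle $\cO(w)$, this is the series $Q_g$ of Theorem \ref{known}. Part (ii) of the next statement is classical \cite{Ste77}.

\begin{prop}\label{virtual}
{\rm (i)} One has $\chi^\vir(\cP,\cO(\psi))=\frac{v^k-1}{v-1}+(-1)^{k+1}Q(v)/v$.

{\rm (ii)} If a polynomial of character $\psi$ has no critical point outside $0$, then its zero locus $Z\subset\cP$ satisfies $E(Z)=[k]+(-u)^{k+1}Q(s)/t$. This includes the case $k=-1$, where both sides vanish.
\end{prop}

\begin{proof}
(i) The Euler sequence gives $\sum_i(-v)^i\Omega^i_\cP=\prod_i(1-v\eta_i^{-1})/(1-v)$. Among the line bundles which occur in $\chi^\vir$, only the trivial one has sections, and these contribute $1/(1-v)$. The dimension of $H^k(\cO(\eta^{-1}))$ is the multiplicity of $\eta$ in $\prod_i\eta_i/(1-\eta_i)$. (For $k=0$ these two contributions add up to $H^0$.) So the remaining part of $\chi^\vir$ is the multiplicity of the trivial character in
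\[ \frac{(-1)^k}{1-v}\,\prod_i\frac{\eta_i-v}{1-\eta_i}\cdot\frac{1-\psi^{-1}}{1-v\psi^{-1}}. \]
The last fraction equals $\frac1v+\frac{v-1}{v}\sum_{j\geq0}v^j\psi^{-j}$. The first summand contributes $-v^k/(1-v)$, and the second one contributes $(-1)^{k+1}Q(v)/v$.

(ii) By the Lefschetz theorem and Poincar\'e duality, $E(Z)-[k]$ is homogeneous of degree $k-1$ in $u,v$. Hence it is determined by its value at $u=1$, which is given by (i).
\end{proof}

The case $|\alpha|=1$ of the following identity is the combinatorial step in the Landau-Ginzburg/Calabi-Yau correspondence of Chiodo and Ruan \cite{CR11}.

\begin{prop}\label{telescope}
Let $\nu\in\Q^n$ and $\alpha\in\Q_{>0}^n$, and let $h$ be a positive integer with $h\alpha\in\Z^n$. For $\lambda\in\R$ put
\[ \epsilon(\lambda):=\age(\e(\nu-\lambda\alpha))-\{|\nu|-\lambda\}+\lambda(|\alpha|-1), \]
where $\{\cdot\}$ is the fractional part. Let $\kappa(\lambda)$ be the number of integral entries of $\nu-\lambda\alpha$, diminished by $1$ if $|\nu|-\lambda\in\Z$. Then
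\[ \sum_{0\leq\lambda<h}t^{\epsilon(\lambda)}[\kappa(\lambda)]=t^{\epsilon(0)}\,[h(|\alpha|-1)]. \]
\end{prop}

\begin{proof}
We have $\epsilon(\lambda)=\lfloor|\nu|-\lambda\rfloor-\sum_j\lfloor\nu_j-\lambda\alpha_j\rfloor$. This step function is continuous from the left and jumps by $\kappa(\lambda)$ at $\lambda$. Thus the sum telescopes to $(t^{\epsilon(h)}-t^{\epsilon(0)})/(t-1)$, and $\epsilon(h)-\epsilon(0)=h(|\alpha|-1)$.
\end{proof}

\section{Calabi-Yau hypersurfaces with isolated critical points}

In this section we assume the hypothesis of Theorem \ref{formula} and prove Formula \eqref{defect}. At a critical point $p$ we use the notation $G,f,\alpha$ of Definition \ref{balanced}. We put $G_0:=G\cap SL(d,\C)$, choose a positive integer $h$ with $h\alpha\in\Z^d$, and set $a:=h(|\alpha|-1)$.

\begin{dfn}\label{local}
Let $\gamma$ be a diagonal matrix preserving $f$, and let $k=k(\gamma)$ be the dimension of its fixed subspace. The restriction $f^\gamma$ of $f$ to this subspace has an isolated critical point. Its Jacobian module
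\[ \Omega_\gamma:=\Omega^k/df^\gamma\wedge\Omega^{k-1}\qquad(\Omega_\gamma:=\C\text{ if }k=0) \]
is graded by $\deg x_j=\deg dx_j=\alpha_j$, and $G$ acts on it by pull-back. Let $\Omega_\gamma(j)$ be the subspace on which $G$ acts by $\det^j$. We count its elements of degree equal to $j$ and of degree less than $j$:
\[ P_\gamma(s):=\sum_{j\geq0}\dim\Omega_\gamma(j)_{=j}\,s^j,\qquad R_\gamma(s):=\sum_{j\geq0}\dim\Omega_\gamma(j)_{<j}\,s^j. \]
Then we set
\begin{align*}
A_p&:=\frac{1-t}{t}\sum_{(g,\lambda)}t^{\age(\gamma)+\lambda(|\alpha|-1)}(-u)^{k(\gamma)}P_\gamma(s),\\
B_p&:=\frac1t\sum_{g\in G_0}t^{\age(g)}(-u)^{k(g)}\big((v-u)R_g(s)+(1-u)P_g(s)\big).
\end{align*}
The first sum runs over all $g\in G$ and $\lambda\geq0$ with $\det(g)=\e(\lambda)$, and $\gamma:=g\cdot\e(-\lambda\alpha)$.

Finally, for $g\in\C^*$ with $g^w=1$ and $k_g\geq0$, let $D_g$ be the homogeneous part of degree $k_g$ of
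\[ \Xi_g:=E(X^g)-[k_g], \]
and put $D:=\sum_gt^{\age(g)}D_g$.
\end{dfn}

We shall see that $a>0$. Replacing $\lambda$ by $\lambda+h$ multiplies a term of $A_p$ by $t^a$, so $A_p$ is a rational function. The coefficients of $R_g$ are eventually periodic, so $B_p$ is rational as well.

\begin{prop}\label{Apart}
One has
\[ E_\str(X_w)=\sum_{g\in\C^*}t^{\lfloor\age(g)\rfloor}E(X^g)+\sum_pA_p. \]
\end{prop}

\begin{proof}
Consider the stack ${\mathcal X}:=[(\{W=0\}\setminus0)/\C^*]$. At a non-critical point fixed by $g$, the eigenvalue of $g$ on the normal line is $g^w=\e(\age(g))$. So the age of $g$ on the tangent space of $\mathcal X$ is the integer $\lfloor\age(g)\rfloor$. In particular, there are no reflections, and ${\mathcal X}\to X_w$ is crepant.

At a critical point $p$, let $\Gamma=G\times\C^*$ act on $(\C^d\setminus0)\times\C$ by
\[ (g,c)\cdot(x,\varpi)=(g\,c^{h\alpha}x,\ c^{-1}\varpi). \]
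The map $(x,\varpi)\mapsto\varpi^{h\alpha}x$ defines the weighted blow-up of $[\C^d/G]$. The strict transform of $\mathcal X$ has an equation $f(x)+\varpi(\cdots)=0$. It is smooth, and so is its exceptional divisor ${\mathcal V}=[(\{f=0\}\setminus0)/\Gamma]$. The residue form vanishes to order $h|\alpha|-h-1=a-1$ along $\mathcal V$. Since $X_w$ is log terminal, $a>0$.

We apply \eqref{mk} to the resulting resolution of $X_w$. Write $g=\e(\nu)$ and $c=\e(-\lambda/h)$ with $0\leq\lambda<h$. Then $(g,c)$ acts on $x$ by $\gamma=\e(\nu-\lambda\alpha)$, on $f$ by $\e(|\nu|-\lambda)$, and on $\varpi$ by $\e(\lambda/h)$. Hence its fixed locus $V^\gamma$ in $\mathcal V$ contributes $E(V^\gamma)\,t^{\epsilon(\lambda)}/[a]$, with $\epsilon$ as in Proposition \ref{telescope}.

If $\det(g)\neq\e(\lambda)$, then $f$ vanishes on the fixed subspace of $\gamma$, and $E(V^\gamma)=[\kappa(\lambda)]$. Otherwise, we use Proposition \ref{virtual} (ii) with $\psi(g,c)=\det(g)c^h$. By the Koszul resolution, the character of $\Omega_\gamma$ is $\prod(\eta_i-\psi)/(1-\eta_i)$, where the product is over the fixed variables. Therefore $Q=P_\gamma$, and
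\begin{equation}\label{EV}
E(V^\gamma)=[k(\gamma)-1]+(-u)^{k(\gamma)}P_\gamma(s)/t,\qquad k(\gamma)-1=\kappa(\lambda).
\end{equation}
By Proposition \ref{telescope}, the terms $[\kappa(\lambda)]$ contribute $\sum_{g\in G}t^{\lfloor\age(g)\rfloor}$ in total. This is the share of the point $p$ in the sum over the loci $X^g$. Since $1/[a]=(1-t)\sum_{n\geq0}t^{an}$, the terms with $P_\gamma$ contribute $A_p$.
\end{proof}

\begin{prop}\label{Bpart}
Let $g^w=1$ and $k:=k_g\geq0$. Put
\[ \Phi:=\frac{(-u)^{k+1}}{t}Q_g(s),\quad L:=\frac{(-u)^k}{t}\sum_pP_g(s),\quad C:=\frac{(-u)^k(v-u)}{t}\sum_pR_g(s), \]
where $p$ runs over the critical points in $\P^g$. Then
\[ \Xi_g-\Phi=-C-(1-u)L+\frac{(1-u)(1-v)}{t}D_g. \]
If $L=0$, then $D_g=0$.
\end{prop}

\begin{proof}
Let $\cP$ be the weighted projective stack with coarse space $\P^g$, and let $\cL=\cO(w)$. Since $W$ is $g$-invariant, its restriction to $\cP$ is transverse away from the critical points $p\in\P^g$. At such a point its principal part is $f^g$. Let $\rho:\widetilde\cP\to\cP$ be the weighted blow-up of these points, with exceptional divisors $E_p$. (If $k=0$ and $\P^g$ is a critical point, then $\widetilde\cP$ is empty, and the argument below remains valid.) The strict transform $\widetilde X$ is the transverse zero locus of a section of $\widetilde\cL:=\rho^*\cL(-\sum_phE_p)$. Writing $V_p$ for the coarse space of $\widetilde X\cap E_p$, we have
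\begin{equation}\label{blow}
E(\widetilde X)=E(X^g)+\sum_p(E(V_p)-1).
\end{equation}

{\em Step 1: the case $u=1$.} For $j\geq0$, the cone of the natural map
\[ \Omega^i_\cP\otimes\cL^{-j}\longrightarrow R\rho_*(\Omega^i_{\widetilde\cP}\otimes\widetilde\cL^{-j}) \]
is supported at the points $p$. Its Euler characteristic at $p$ depends only on the action of $G$ on $\C^k$, on $h$ and the weights, and on the character of $G$ on $\cL$. The difference $E(\widetilde X;1,v)-\chi^\vir(\cP,\cL)$ is therefore a sum of local terms. By \eqref{blow}, the same holds for
\[ E(X^g;1,v)-\chi^\vir(\cP,\cL), \]
which equals $(\Xi_g-\Phi)|_{u=1}$ by Proposition \ref{virtual} (i).

We compute the local term at $p$ on the projective cone
\[ \{f^g=0\}\subset[((\C^k\times\C)\setminus0)/\Gamma], \]
where the new coordinate has the character $\eta_0(g',c)=c$. The vertex is the only critical point of this hypersurface, and it has the same local data as $p$. By \eqref{EV}, the $E$-polynomial of the cone is $1+tE(V_p)=[k]+(-u)^kP_g(s)$. The multiplicity of $\psi^j$ in $\Omega_g\cdot(\eta_0-\psi)/(1-\eta_0)$ is
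\[ \dim\Omega_g(j)_{<j}-\dim\Omega_g(j-1)_{\leq j-1}, \]
so the series $Q$ of the cone is $(1-s)R_g-sP_g$. By Proposition \ref{virtual} (i), the local term is $(-1)^k(1-v)R_g(v)/v$. Thus $\Xi_g-\Phi+C$ vanishes at $u=1$.

{\em Step 2: two variables.} We first show that $\Xi_g$ has degree at most $k$. This is clear for $k\leq1$, so let $k\geq2$. The complement $\P^g\setminus X^g$ is a finite quotient of the Milnor fibre of a polynomial in $k+1$ variables whose critical locus has dimension at most $1$. This Milnor fibre is $(k-2)$-connected \cite{KM75}. Hence $H^i_c(\P^g\setminus X^g,\Q)=0$ for $k+1<i<2k$. It follows that $H^i(\P^g,\Q)\to H^i(X^g,\Q)$ is surjective for $k<i\leq2k-2$, and it is injective because $X^g$ is an ample divisor. As $H^i(X^g)$ has weights at most $i$, the claim follows.

Consider the involution $F(u,v)\mapsto t^{k-1}F(u^{-1},v^{-1})$. It fixes $E(\widetilde X)$ by Poincar\'e duality, and it fixes $[k]$ and $[k-1]-1$. By \eqref{EV} and \eqref{blow}, it fixes $\Xi_g+L$. The function $L$ is homogeneous of degree $k-2$, and $D_g$ is symmetric in $u,v$. Therefore
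\[ \Xi_g+L=D_g/t+H+D_g, \]
where $H$ is homogeneous of degree $k-1$. Now
\[ \Xi_g-\Phi+C+(1-u)L-\frac{(1-u)(1-v)}{t}D_g=H-\Phi+C-uL+\frac{u+v}{t}D_g. \]
The right side is homogeneous of degree $k-1$, and the left side vanishes at $u=1$ by Step 1. So both are zero.

{\em Step 3.} Let $L=0$. If $k=0$, then $X^g$ is empty, because a critical point would have $P_g=1$. If $k=1$, then $X^g$ is finite. In both cases $D_g=0$. If $k\geq2$, then each $V_p$ has the rational cohomology of $\P^{k-2}$, and the link of $p$ in $X^g$ is a rational homology sphere. So $X^g$ satisfies Poincar\'e duality over $\Q$. By the Lefschetz theorem, $H^k(X^g)$ is then dual to $H^{k-2}(\P^g)$, and $D_g=0$.
\end{proof}

\begin{proof}[Proof of Formula \eqref{defect}]
If $g^w\neq1$, then $X^g=\P^g$ and $E(X^g)=[k_g+1]$. Proposition \ref{telescope} with $\nu=0$, $\alpha=(q_0,\ldots,q_d)$ and $h=w$ gives
\[ \sum_{g^w\neq1}t^{\lfloor\age(g)\rfloor}[k_g+1]=-\sum_{g^w=1}t^{\age(g)}[k_g]. \]
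We combine this with Theorem \ref{known} and Proposition \ref{Apart}:
\[ \delta(\w)=\sum_pA_p+\sum_{g^w=1}t^{\age(g)}\Big(E(X^g)-[k_g]-\frac{(-u)^{k_g+1}}{t}Q_g(s)\Big). \]
The terms with $k_g=-1$ vanish, and the others are given by Proposition \ref{Bpart}. A critical point $p$ lies in $\P^g$, for $g^w=1$, exactly when $g\in G_0$. So the terms $C+(1-u)L$ add up to $\sum_pB_p$.
\end{proof}

\begin{ex}\label{skarke}
Formula \eqref{defect} accounts for both examples of Skarke in \cite{BS20}.

For $\w=(1,1,6,14,21)$, the only critical point is a node with trivial stabilizer. Here $A_p=t$ and $B_p=-uv^2+(1-u)t$. The defect at $u=v=1$ is $2$, in agreement with the Euler numbers $-504$ and $506$ given there.

For $\w=(1,1,2,4,5)$, the only critical point has $f=x_1x_3+x_2^3+x_4^2$, and $G$ is of type $\frac15(1,1,2,4)$. We obtain $D=0$ and
\[ \delta(\w)=t+t^2+\frac{u^5}{t}\cdot\frac{(1-s)(s^3+s^6)}{1-s^5}. \]
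The value at $u=v=1$ is $12/5$. Since $\chi_\str(X_{\w}^*)=1032/5$, this gives $\chi_\str(X_{13})=-204$.
\end{ex}

\begin{ex}\label{euleronly}
Let $d=11$ and $\w=(3,1,\ldots,1)$, a member of the family of weight vectors in \cite[Section 5]{Bat17}. At the only critical point, $f$ is a quadric in $11$ variables and $G$ consists of the scalar cube roots of unity. We have $D=0$ and $R_1=s^7/(1-s^3)$. The terms of $A_p$ come from $\lambda=n/3$ with $n$ odd. Hence
\[ \delta(\w)=t^5\Big(\frac{t}{1+t+t^2}-\frac{s}{1+s+s^2}\Big). \]
This function is non-zero but vanishes at $u=1$. So the stringy Euler numbers are mirror dual, while the stringy $E$-functions are not.
\end{ex}

\section{Proof of Theorems \ref{formula} and \ref{main} (ii)}

The next statement, together with \eqref{defect} and the last assertion of Proposition \ref{Bpart}, completes the proof of Theorem \ref{formula}.

\begin{prop}\label{cancel}
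If $p$ is balanced, then $A_p=B_p$, and $P_g=0$ for all $g\in G_0$.
\end{prop}

\begin{proof}
The monomial $y^{r+1}$ has the character $\det$, so $\det^r=1$ on $G$. Thus $G$ is generated by $G_0$ and $\zeta$.

A diagonal matrix preserving $f$ fixes either both or neither of $x_i,x_i'$. In the second case this pair has age $1$. In the first case $dx_i\wedge dx_i'$ has degree $1$ and character $\det$, and the pair contributes the factor $(-u)^2s=t$. So in every term of $A_p$ and $B_p$ the $m$ pairs contribute the factor $t^m$.

For $g\in G_0$, let $\Omega'_g$, $k'(g)$ and $\age'(g)$ refer to $\varphi$ and to the variables $\xi$ only. Only $G_0$-invariant forms are counted by $P_\gamma$ and $R_\gamma$. The element $\zeta^r\in G_0$ acts on $\xi$ by $\e(\beta)$. Hence a homogeneous $G_0$-invariant form $\omega\in\Omega'_g$ has an integral degree $l$, and its character is $\det^l$. We set
\[ T:=t^m\sum_{g\in G_0}t^{\age'(g)}(-u)^{k'(g)}\sum_l\dim(\Omega'_g)^{G_0}_l\,s^l. \]

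If $y$ is fixed, then $\omega$ gives the forms $\omega\wedge y^{i-1}dy$, $1\leq i\leq r$. They have degrees $l+\frac{i}{r+1}\notin\Z$ and characters $\det^{l+i}$. So they contribute nothing to $P_\gamma$, and in particular $P_g=0$ for $g\in G_0$. For each integer $j>l$ exactly one of them has the character $\det^j$. So they contribute $s^{l+1}/(1-s)$ to $R_g$, and
\[ B_p=\frac{(-u)(v-u)}{t}\cdot\frac{s}{1-s}\,T=T. \]

The pairs in the sum defining $A_p$ are $(g\zeta^n,n/r)$ with $g\in G_0$ and $n\in\Z_{\geq0}$. The corresponding matrix $\gamma$ acts on $\xi$ by $g$ and on $y$ by $\e(n/(r+1))$. As we just saw, only the values of $n$ not divisible by $r+1$ contribute. Since $|\alpha|-1=r^2/(r+1)$, the age on $y$ and the term $\lambda(|\alpha|-1)$ add up to
\[ \Big\{\frac{n}{r+1}\Big\}+\frac{nr}{r+1}=n-\Big\lfloor\frac{n}{r+1}\Big\rfloor. \]
For these $n$, this number takes every positive integral value exactly once. Hence
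\[ A_p=\frac{1-t}{t}\,(t+t^2+\cdots)\,T=T. \qedhere \]
\end{proof}

Theorem \ref{main} (ii) now follows from an explicit construction.

\begin{prop}\label{examples}
Let $d\geq5$, and let $n_1,\ldots,n_{d-4}$ be the first $d-4$ terms of the sequence $1,1,2,4,8,\ldots$ Their sum is $N:=2^{d-5}$. The weight vector
\[ \w=(2N,\ 5N,\ 32N,\ 116N,\ 310N,\ 465n_1,\ \ldots,\ 465n_{d-4}) \]
of degree $w=930N$ is well-formed and has the IP-property. The hypersurface $X_w$ has exactly one critical point, and this point is balanced.
\end{prop}

\begin{proof}
At least two weights are odd and two are powers of $2$, so $\w$ is well-formed. We call the variables $x,\xi_0,z,z',y,\xi_1,\ldots,\xi_{d-4}$, in the given order. The $d+1$ monomials
\[ x^{465},\quad xz^{29},\quad x(z')^8,\quad\xi_0^{186},\quad y^3,\quad\xi_j^{2N/n_j}\ \ (j\geq1) \]
have degree $w$ and linearly independent exponent vectors. The vector $\bf1$ is their linear combination with the positive coefficients
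\[ \tfrac1{465}\big(1-\tfrac1{29}-\tfrac18\big),\quad\tfrac1{29},\quad\tfrac18,\quad\tfrac1{186},\quad\tfrac13,\quad\tfrac{n_j}{2N}. \]
This proves the IP-property. By the theorem of Bertini, the pure powers in this list also show that all critical points lie on the coordinate line of $z$ and $z'$.

Let $x^a\xi_0^by^cMz^i(z')^j$ be a monomial of degree $w$, where $M$ is a monomial in $\xi_1,\ldots,\xi_{d-4}$. Since $N$ is prime to $465$, the degree of $M$ is $465Ne$ with an integer $e$, and
\[ 2a+5b+310c+465e+4(8i+29j)=930. \]
In particular, $\sigma:=2a+b+2c+e\equiv2\pmod4$. The cases with $\sigma=2$ are the following:
\[ \begin{array}{c|ccccc}
x^a\xi_0^by^cM & x & y & \xi_0^2 & \xi_0M\ (e=1) & M\ (e=2)\\ \hline
8i+29j & 232 & 155 & 230 & 115 & 0\\
(i,j) & (29,0),\,(0,8) & \text{none} & (7,6) & \text{none} & (0,0)
\end{array} \]
For $155$ and $115$, reduction modulo $8$ would force $j\geq7$, which is too large. The only monomials that are linear in the variables other than $z,z'$ are therefore $xz^{29}$ and $x(z')^8$. Along the line we get $dW=(c_0z^{29}+c_1(z')^8)\,dx$ with $c_0c_1\neq0$. So there is exactly one critical point $p$. Its stabilizer $G$ is the group of $4N$-th roots of unity.

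On the slice $z=1$ we use the $G$-invariant local coordinate $x':=c_0+c_1(z')^8$. We give $x,x',\xi_0$ the weight $\frac12$, $y$ the weight $\frac13$, and $\xi_j$ the weight $\frac{n_j}{2N}$ for $j\geq1$. The weight of $x^a\xi_0^by^cM$ is $\frac{a+b+e}2+\frac c3\geq\frac\sigma6$, with equality only for powers of $y$. Hence $y^3$ is the only monomial with $\sigma\geq6$ and weight at most $1$. After rescaling $y$ and $\xi_0$, the principal part is
\[ f=xx'+\big(\xi_0^2+\varphi_0(\xi_1,\ldots,\xi_{d-4})\big)+y^3. \]
Here $\varphi_0$ is a general member of a linear system containing a Fermat polynomial, so its critical point is isolated. The weights of $\xi_0,\ldots,\xi_{d-4}$ add up to $1$. Thus $m=1$ and $r=2$.

Let $\zeta$ be the generator of $G$ with $\zeta^{465}=\e(\frac1{4N})$. As $465\equiv1\pmod4$, we have $\zeta^N=\e(\frac14)$. So $\zeta$ acts on $\xi_0$ by $\e(\frac14)$, on $\xi_j$ by $\e(\frac{n_j}{4N})$, and on $y$ by $-1=\zeta^w=\det(\zeta)$. This shows that $p$ is balanced.
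\end{proof}

\begin{ex}
For $d=5$ we obtain the fourfold $X_{930}\subset\P(2,5,32,116,310,465)$. Vafa's formula gives
\[ \chi_\str(X_{930})=\chi_\str(X_{\w}^*)=37242. \]
\end{ex}

\section{Stringy Euler numbers of compound Du Val points}

For a point $p$ of a log terminal variety, $\chi_p$ is the value at $u=v=1$ of the part of \eqref{mk} lying over $p$. If $Y$ has isolated singularities, then
\begin{equation}\label{chiloc}
\chi_\str(Y)=\chi(Y)+\sum_{p\in\Sing Y}(\chi_p-1).
\end{equation}
The strata of a resolution may have negative Euler numbers, so a lower bound for $\chi_p$ requires an argument. By the {\em rank} of a Du Val singularity we mean the rank of its root system, which is its Milnor number.

\begin{prop}\label{cdv}
Let $p$ be an isolated compound Du Val singular point whose general hyperplane section has rank $\ell$. Then $\chi_p>1-\ell$.
\end{prop}

\begin{proof}
We prove an equivariant statement by induction. Let $\sigma:(Y,0)\to(\C,0)$ be a smoothing of a Du Val singularity $S$ of rank $\ell\geq1$. Let the group $\Gamma$ of $h$-th roots of unity act on $Y$ so that $\sigma$ is equivariant, and let $\lambda$ be a positive integer. We define $\varepsilon$ to be $\lambda/h$ times the local stringy Euler number at $0$ of the pair $([Y/\Gamma],(1-\lambda)S)$. We claim that
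\[ \varepsilon>1-\ell. \]
The proposition is the case $h=\lambda=1$.

For a $\Gamma$-variety $Z$ we put
\[ \overline\chi(Z):=\frac1{h^2}\sum_{g,g'\in\Gamma}\chi(Z^g\cap Z^{g'}). \]
The inertia stack of $[Z/\Gamma]$ has Euler number $h\overline\chi(Z)$. Since $\Gamma$ is cyclic, $\overline\chi(Z)$ is an average of Lefschetz numbers.

The action of $\Gamma$ on the quotient singularity $S$ lifts to a linear action of a finite group on $\C^2$. So $S$ has an equation $F_0(x_1,x_2,x_3)$ of weighted degree $b$ with respect to weights $b_i$, where $b_1+b_2+b_3-b=2$ and $\Gamma$ acts diagonally. Let $M_1,\ldots,M_\ell$ be a monomial basis of the Jacobian ring of $F_0$. All $M_j$ have degree less than $b$. By equivariant semiuniversality \cite[Section 2]{Slo80}, we may assume that
\[ Y=\Big\{F_0(x)+\sum_jc_j(\sigma)M_j(x)=0\Big\}. \]
A base change $\sigma=\tilde\sigma^n$, together with the replacement of $(h,\lambda)$ by $(nh,n\lambda)$, is a crepant birational morphism of the pairs on the quotient stacks. By Theorem \ref{mckay} it does not change $\varepsilon$. So we may assume that
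\[ r:=\min_j\frac{\ord(c_j)}{b-\deg M_j} \]
is a positive integer.

We take the stack-theoretic blow-up with weights $(rb_1,rb_2,rb_3,1)$. Its exceptional divisor has log discrepancy $\lambda':=\lambda+2r$. It is the disjoint union of the curve $\mathcal C$ in which it meets the strict transform of $S$ and of an affine surface $S'$.

Along $\mathcal C$, the blow-up is a smooth stack and the two divisors cross normally. The strict transform of $S$ is an orbifold resolution of $S$ on which $\mathcal C$ has log discrepancy $2r$. We compare it, using Theorem \ref{mckay}, with the minimal resolution of $S$, whose exceptional fibre we call $Z$. This shows that the inertia stack of $[{\mathcal C}/\Gamma]$ has Euler number $2rh\,\overline\chi(Z)$. Thus $\mathcal C$ contributes $\frac{2r}{\lambda'}\overline\chi(Z)$ to $\varepsilon$. As $Z$ is a tree of rational curves, $\overline\chi(Z)\geq1$.

The surface $S'$ is a fibre of the graded semiuniversal deformation over a non-zero point. It has Du Val points $q$ of ranks $\ell_q$ with $\sum_q\ell_q<\ell$. Its reduced cohomology lies in degree $2$ and has rank $\ell-\sum_q\ell_q$, since its minimal resolution is diffeomorphic to that of $\{F_0=0\}$ \cite{Slo80}. Hence
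\[ \overline\chi(S')\geq1-\ell+\sum_q\ell_q. \]
Near $q$, the function $\sigma$ on the blow-up is a smoothing of $(S',q)$. It is equivariant for the stabilizer of $q$, of order $h_q$. Let $\varepsilon_q$ be its invariant for the parameter $\lambda'$. By induction, $\varepsilon_q-1>-\ell_q$.

The orbit of $q$ contributes $h_q/h$ to $\overline\chi(S')$. Adding all contributions gives
\[ \varepsilon=\frac{2r}{\lambda'}\,\overline\chi(Z)+\frac{\lambda}{\lambda'}\Big(\overline\chi(S')+\sum_{q\in(\Sing S')/\Gamma}\frac{h_q}{h}(\varepsilon_q-1)\Big). \]
The expression in parentheses is at least $1-\ell$, we have $\overline\chi(Z)>1-\ell$, and the two positive coefficients add up to $1$. This proves the claim.
\end{proof}

\begin{prop}\label{gap}
Every isolated compound Du Val singular point satisfies $\mu_p+\chi_p-1\geq2$, with equality exactly for a node.
\end{prop}

\begin{proof}
Let $\mu^{(i)}$ be the Milnor number of the section by a general $i$-dimensional linear subspace of $\C^4$. Then $\mu^{(4)}=\mu_p$ and $\mu^{(3)}=\ell$. Moreover, $\mu^{(2)}=1$ in type $A$, and $\mu^{(2)}=2$ in types $D$ and $E$, where $\ell\geq4$. Teissier's inequality $\mu^{(4)}\mu^{(2)}\geq(\mu^{(3)})^2$ \cite{Tei77} gives $\mu_p\geq\ell+2$ whenever $\ell\geq2$. If $\mu_p\geq\ell+2$, then $\mu_p+\chi_p-1>2$ by Proposition \ref{cdv}.

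There remain the cases $\ell=1$ and $\mu_p\leq2$, that is, $x_1^2+x_2^2+x_3^2+x_4^{\mu_p+1}$. For the node, one blow-up gives $\chi_p=4/2=2$. For $\mu_p=2$, we blow up the point and then the vertex of the exceptional quadric cone. The log discrepancies are $2$ and $5$, and $\chi_p=\frac22+\frac15+\frac2{10}=\frac75$. The resulting values of $\mu_p+\chi_p-1$ are $2$ and $12/5$.
\end{proof}

\section{Proof of Theorems \ref{three} and \ref{main} (i)}

Let $d=4$. We denote by ${\mathcal A}\subset\Z^5_{\geq0}$ the set of exponent vectors $a\neq\bf1$ of monomials of degree $w$. The polytope $\Delta:=\conv({\mathcal A})-\bf1$ is reflexive with respect to the lattice $\{m\in\Z^5\mid\sum_iw_im_i=0\}$ \cite{Ska96}. We choose a projective triangulation of $\partial\Delta$ which uses all lattice points, and we regard its simplices as subsets $\tau\subset\mathcal A$. Let $V$ be the toric variety of the fan over this triangulation.

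We use the following facts from \cite{Bat94}. The fourfold $V$ has isolated Gorenstein quotient singularities, the system $|-K_V|$ has no base points, and its general member $Y'$ is a smooth Calabi-Yau threefold with
\begin{equation}\label{bat}
\chi(Y')=-\chi_\str(X_w).
\end{equation}

The Laurent polynomial $\sum_i{\bf x}^{v_i}$ is non-degenerate, because the $v_i$ are affinely independent. Let $Y$ be the closure of its zero locus in $V$. In Cox coordinates $y_a$ $(a\in{\mathcal A})$, it is the anticanonical divisor defined by
\[ F=\sum_{i\in I}\prod_{a\in{\mathcal A}}y_a^{a_i}. \]
Indeed, no $y_a$ divides $F$, since every $a\in\mathcal A$ has a zero entry.

\begin{prop}\label{terminal}
The threefold $Y$ is a Calabi-Yau variety with isolated compound Du Val singularities, and it lies in the smooth locus of $V$.
\end{prop}

\begin{proof}
By adjunction, the residue form trivializes the dualizing sheaf of $Y$. Choose a smooth toric variety $\widehat V\to V$ whose fan also refines the normal fan of $\conv(v_0,\ldots,v_4)$. The strict transform $\widehat Y$ is smooth and transverse to all orbits. Along the toric divisor with primitive vector $m$, the residue form on $\widehat Y$ has order $-\min_im_i-1\geq0$. A non-normal $Y$ would be singular along a divisor and would produce a pole. So $Y$ is normal with canonical singularities.

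The order is zero only if $m+{\bf1}\in\mathcal A$. In this case $\widehat V\to V$ is an isomorphism along the open orbit of the toric divisor. By transversality, each component of the intersection of this divisor with $\widehat Y$ meets that orbit, so it is not contracted. Thus $Y$ is terminal and Gorenstein, and its singularities are isolated compound Du Val points \cite[Theorem 1.1]{Rei83}.

Since $Y$ is a Cartier divisor, $V$ has embedding dimension at most $5$ at each point of $Y$. The link of an isolated hypersurface singularity of dimension $4$ is simply connected \cite{Mil68}. So no quotient singularity of $V$ lies on $Y$.
\end{proof}

We recall the criterion for transversality \cite[Theorem 8.1]{IF00}. The vector $\w$ is transverse if and only if, for every non-empty $J\subseteq I$, one of the following holds:
\begin{itemize}
\item some monomial of degree $w$ involves only the variables $z_j$, $j\in J$;
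\item there are $|J|$ distinct indices $i\notin J$ such that $z_i$ times some monomial in these variables has degree $w$.
\end{itemize}

\begin{prop}\label{kkm}
If $Y$ is smooth, then $\w$ is transverse.
\end{prop}

\begin{proof}
Call a simplex $\tau$ {\em full} if all entries of $\sum_{a\in\tau}a$ are positive. The orbit of a full simplex lies in $Y$. For $a\in\tau$ we set
\[ I_a:=\{i\in I\mid a_i=1\text{ and }b_i=0\text{ for all }b\in\tau\setminus\{a\}\}. \]
Over this orbit, $\partial F/\partial y_b$ vanishes for $b\notin\tau$, and for $a\in\tau$ the derivative $\partial F/\partial y_a$ is a sum of $|I_a|$ invertible monomials. Their ratios are the characters $v_i-v_j$ $(i,j\in I_a)$ of the orbit. The sets $I_a$ are disjoint and the $v_i$ are affinely independent. So if no $I_a$ had exactly one element, all these derivatives would have a common zero on the orbit. Since $Y$ is smooth and avoids $\Sing V$, we conclude:
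\begin{equation}\label{single}
\text{every full simplex has a vertex $a$ with $|I_a|=1$.}
\end{equation}

Let $J\subseteq I$ be non-empty, and assume that no monomial of degree $w$ is supported in $J$. Then $J\neq I$. Consider the simplex
\[ \Sigma_J:=\Big\{m\in\R^5_{\geq0}\ \Big|\ \sum_iw_im_i=w,\ \supp(m)\subseteq J\Big\}. \]
For $m\in\Sigma_J$, the fan gives a unique expression $m-{\bf1}=\sum_ac_a(a-{\bf1})$ with $c_a\geq0$ such that $\tau:=\{a\mid c_a>0\}$ is a simplex. The $c_a$ are continuous functions of $m$. With $c:=\sum_ac_a-1$, we have
\begin{equation}\label{bary}
m_i+c=\sum_{b\in\tau}c_bb_i\qquad(i\in I).
\end{equation}
Every $b\in\tau$ has a positive entry outside $J$. Hence $c>0$, and $\tau$ is full.

Choose $a\in\tau$ as in \eqref{single}. Equation \eqref{bary} for the element of $I_a$ shows that $c_a\geq c$. If $i$ is any index with $a_i>0$ and $m_i=0$, then \eqref{bary} gives $c\geq c_aa_i\geq c$. So $c_a=c$ and $i\in I_a$. There is such an index outside $J$, and it is the only such index because $|I_a|=1$. Therefore
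\[ a=e_i+a',\qquad i\notin J,\qquad\emptyset\neq\supp(a')\subseteq\supp(m),\qquad c_a=c, \]
where $e_i$ is the $i$-th unit vector.

For $j\in J$, let ${\mathcal A}_j$ be the set of all $e_i+a'\in\mathcal A$ with $i\notin J$, $\supp(a')\subseteq J$ and $\min\supp(a')=j$. Let $K_j\subseteq\Sigma_J$ be the closed set on which $c_a=c$ for some $a\in{\mathcal A}_j$. We have shown that every $m\in\Sigma_J$ lies in $K_j$ for some $j\in\supp(m)$. By the lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM29}, the sets $K_j$ have a common point.

At this point there are $|J|$ distinct vectors $a=e_i+a'$ with $c_a=c>0$. Their indices $i$ are distinct, since otherwise \eqref{bary} would give $c\geq2c$. This verifies the criterion for $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By Proposition \ref{terminal}, $Y$ is a Calabi-Yau compactification of a non-degenerate hypersurface with Newton polytope $\conv(v_0,\ldots,v_4)$. Hence $\chi_\str(Y)=\chi_\str(X_{\w}^*)$. A nearby general member $Y'$ of $|-K_V|$ is a smoothing of $Y$ inside the smooth locus of $V$. The Milnor fibres have Euler numbers $1-\mu_p$, so $\chi(Y')=\chi(Y)-\sum_p\mu_p$. Together with \eqref{chiloc} and \eqref{bat}, this yields
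\[ \chi_\str(X_w)+\chi_\str(X_{\w}^*)=\chi_\str(Y)-\chi(Y')=\sum_{p\in\Sing Y}(\mu_p+\chi_p-1). \]
The bound for the summands is Proposition \ref{gap}. If $\w$ is transverse, then the left side vanishes by Theorem \ref{known}, and so $Y$ is smooth. The converse is Proposition \ref{kkm}. The value $2$ is attained in Example \ref{skarke}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (i)}]
Transversality implies $\delta(\w)=0$ by Theorem \ref{known}, and $\delta(\w)=0$ implies the identity for the Euler numbers. For $d=4$, this identity implies transversality by Theorem \ref{three}. For $d\leq3$, every weight vector with IP-property is transverse.
\end{proof}

\end{document}
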